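\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{open}{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A polynomial Steinitz theorem without bottlenecks]{Integer reciprocals and a polynomial Steinitz theorem for polytopes without bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $3$-connected planar graph is the graph of a convex polytope with integer vertices. It is a long-standing question whether coordinates of polynomial size suffice. We prove that they do if the vertex and face degrees are bounded and the graph has no bottlenecks: three vertices cut off at most one vertex, and $k$ vertices cut off at most $\psi(k)$, for an arbitrary fixed function $\psi$. The polytope need not be simplicial or simple. The best published bound for this class is exponential.

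We fix one coordinate of a plane framework and one of its reciprocal. Flatness of the lifted faces becomes a linear system, and making some edges vertical gives it many solutions. We show that its stresses with few loads have small support. Together with a sieve, this implies that its solution space is spanned by short integer vectors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of small realizations}
A plane framework with a self-stress has a reciprocal diagram, and the two together describe a polyhedral surface. Orden, Rote, Santos, Servatius, Servatius and Whiteley~\cite{orsssw} determined when both diagrams are non-crossing, in which case the surface is saddle-shaped. The best known use of the correspondence is in the convex case. There Tutte's spring embedding~\cite{tutte}, followed by Maxwell's lifting, proves Steinitz's theorem that every $3$-connected planar graph is the graph of a convex polytope.

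This proof gives integer coordinates, and one would like to know how large they must be for $n$ vertices. After work of Onn and Sturmfels~\cite{os} and Richter-Gebert~\cite{rg}, the best published upper bound is $O(147.71^n)$, by Rib\'o Mor, Rote and Schulz~\cite{rrs} together with~\cite{bs}. The classical lower bound is $\Omega(n^{3/2})$. Polynomial bounds were proved for stacked polytopes by Demaine and Schulz~\cite{ds}, and for their duals by Igamberdiev and Schulz~\cite{is}. Pak and Wilson~\cite{pw} gave a bound for triangulations in terms of a depth parameter.

These special results concern simplicial or simple polytopes, whose vertices or face planes can be moved independently. In general there is a second difficulty. Even a well-shaped real realization cannot simply be rounded, because its faces must remain exactly flat. Solving the flatness conditions by determinants produces exponentially large numbers.

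\subsection{Our Contribution}
Let $\psi$ be a non-decreasing function with $\psi(3)=1$. A graph is \emph{$\psi$-wide} if, after deleting any $k$ vertices, all but at most $\psi(k)$ of the remaining vertices lie in one component.

\begin{theorem}\label{main}
For every $\Delta$ and $\psi$ there is a constant $C$ with the following property. Every $\psi$-wide $3$-connected planar graph with $n$ vertices, whose vertices and faces have degree at most $\Delta$, is the graph of a convex polytope with vertices in $\{0,1,\dots,n^C\}^3$.
\end{theorem}

The subdivided surfaces of a cube are a basic example, but no regularity is required, and faces and vertices of different degrees can be mixed at will. Since $\psi$ may grow arbitrarily fast, the graph may contain large pieces of hyperbolic tilings, or long tubes whose width tends to infinity arbitrarily slowly. We do not settle the question for all polytopes, and we have not estimated $C$.

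Section~\ref{sreal} constructs a well-shaped real realization in which a sparse set of edges is vertical. Section~\ref{slocal} shows that these edges give local freedom to the lifting, and Section~\ref{sglobal} shows that this freedom can be used in many places at once. Section~\ref{sint} passes to integers. Open problems are collected in Section~\ref{sopen}.

Several ingredients have precedents. Prescribing one coordinate and deriving the weights from it goes back to \cite{cgt,schulz}, and rounding a well-shaped realization is the method of~\cite{ds}. Our linear system is the bipartite rigidity matrix of Kalai, Nevo and Novik~\cite{knn}. Our merging of elements is Whiteley's vertex splitting~\cite{wh} read backwards, and Lemma~\ref{pins} is a bipartite analogue of the one-block theorem of~\cite{ckp}. Cutting along tripods found by Sperner's lemma is familiar from~\cite{djmmuw}.

Throughout, $G$ is as in Theorem~\ref{main}, and we may assume that $n$ is large. \emph{Bounded} means bounded in terms of $\Delta$ and $\psi$. The letter $P$ stands for a quantity $n^{O(1)}$, which may increase from one occurrence to the next.

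\subsection{Preliminaries---Tutte drawings and random forests}
If $G$ has a triangular face, let $D=G$ with this outer face, and call its vertices \emph{corners}. Otherwise $G$ has a vertex of degree three, the \emph{apex}. Then $D$ is $G$ minus the apex, the corners are the neighbours of the apex, and the three faces at the apex are called \emph{walls}. In both cases the corners divide the boundary of $D$ into three \emph{sides}.

Place the sides on the sides of an equilateral unit triangle, with evenly spaced vertices. Given positive weights $\omega$ on the inner edges, the \emph{Tutte drawing} puts each inner vertex $p_v=(x_v,y_v)$ at the weighted mean of its neighbours. It is an embedding with convex faces. An \emph{angle} is a triple of consecutive vertices of an inner face.

Consider the spanning forests in which each tree has exactly one boundary vertex, its root. Choose one with probability proportional to the product of its weights, and let $r(v)$ be the root of $v$. By Fomin's identity~\cite{fomin}, signed areas of triangles satisfy
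\begin{equation}\label{area}
[p_u,p_v,p_w]=\mathbb E\,[p_{r(u)},p_{r(v)},p_{r(w)}].
\end{equation}
For a counter-clockwise angle, all terms are non-negative by planarity.

Let $L$ be the weighted Laplacian on the inner vertices, and let $B_F$ be the signed incidence matrix of an edge set $F$. The forest contains $F$ with probability $\det(B_FL^{-1}B_F^T)\prod_{e\in F}\omega_e$, see~\cite{bp}. This has two consequences.
\begin{enumerate}
\item[(F1)] Identifying vertices with each other or with the boundary does not increase this probability.
\item[(F2)] Adding a positive semidefinite matrix $A$ to $L$ multiplies it by at least $\exp(-\operatorname{tr}L^{-1}A)$.
\end{enumerate}

\subsection{Preliminaries---Half of a reciprocal pair}\label{half}
A Tutte drawing lifts to a convex function, equal to $a_fx+b_fy+c_f$ on the inner face $f$. The points $(a_f,b_f)$ form the reciprocal. If $f$ is to the left and $g$ to the right of the edge $uv$, then
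\[
a_f-a_g=\omega_{uv}(y_u-y_v),\qquad b_f-b_g=\omega_{uv}(x_v-x_u).
\]

The \emph{elements} of $D$ are its vertices and inner faces. Let $Q$ be their bipartite incidence graph, and call its edges \emph{incidences}. Distances are measured in $Q$. We regard the numbers $\theta_v=x_v$ and $\theta_f=b_f$ as given. The unknowns are the affine functions $\ell_v(t)=z_v-y_vt$ and $\ell_f(t)=c_f+a_ft$, whose slopes we denote by $\ell'$. The lifted vertex $v$ lies in the plane of $f$ if and only if
\begin{equation}\label{inc}
\ell_v(\theta_f)-\ell_f(\theta_v)=0 .
\end{equation}
Eliminating the constant terms leaves one equation for each inner edge:
\begin{equation}\label{edge}
(a_f-a_g)(x_u-x_v)+(b_f-b_g)(y_u-y_v)=0 .
\end{equation}

We will designate some edges as \emph{vertical}. A vector $\theta$ is \emph{admissible} if $\theta_u=\theta_v$ and $\theta_f=\theta_g$ at every vertical edge. Equation~\eqref{edge} then disappears there, so one of the four incidences at that edge is redundant. We omit $vf$, where $v$ is an endpoint of smaller degree and $f$ is an incident face of smaller degree, breaking ties arbitrarily. Let $M(\theta)$ be the matrix of the remaining equations~\eqref{inc}, and let $K(\theta)$ be its kernel.

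It helps to read $a_f-a_g$ as a current from $u$ to $v$. A solution is then a potential $y$ and a current that is conserved at the inner vertices. The current obeys Ohm's law, with weight $(b_f-b_g)/(x_v-x_u)$, on every edge that is not vertical.

A \emph{stress} is a real vector $\lambda$ indexed by the rows of $M$. Up to sign, the two entries of $M^T\lambda$ at an element $\sigma$ are
\[
\sum_\tau\lambda_{\sigma\tau}\qquad\text{and}\qquad\sum_\tau\lambda_{\sigma\tau}\theta_\tau .
\]
They form the \emph{load} at $\sigma$, and $\lambda$ is \emph{balanced} at $\sigma$ if the load is zero. We will use the identity
\begin{equation}\label{deriv}
\lambda^T\frac{\partial M}{\partial\theta_\sigma}\,\ell=\pm\sum_\tau\lambda_{\sigma\tau}\ell'_\tau .
\end{equation}

\section{A well-shaped reciprocal pair with vertical edges}\label{sreal}

The three lemmas of this section use $3$-connectivity and bounded degrees, but not wideness.

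\subsection{Cutting the graph into cells}
A \emph{cell} is a subgraph of $D$ consisting of a cycle and its interior, with three corners $s_1,s_2,s_3$ on the cycle. We require that every inner vertex has three otherwise disjoint paths to the corners, and that no chord joins two vertices of one side. The graph $D$ is a cell.

Suppress the non-corner vertices of degree two in a cell. Adding a vertex adjacent to the corners now gives a $3$-connected graph, so there is a Schnyder wood \cite{felsner,miller}. We use the following standard properties.

Every vertex $v$ has paths $\pi_i(v)$ to $s_i$, for $i=1,2,3$, which meet only in $v$. The paths to $s_i$ form a tree that contains the two sides at $s_i$. They are induced paths, because every edge belongs to one of the trees and no cycle is directed in two of them. The paths of $v$ divide the cell into closed regions $\Omega_i(v)$, where $\Omega_i(v)$ contains the side opposite to $s_i$ and meets $\pi_i(v)$ only in $v$. If $u\in\Omega_i(v)$, and in particular if $v\in\pi_i(u)$, then $\Omega_i(u)\subseteq\Omega_i(v)$. Finally, for each $i$, every inner face $g$ has a vertex $u$ with $g\subseteq\Omega_i(u)$.

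For a non-corner vertex $v$, follow each $\pi_i(v)$ that starts with an inner edge until it reaches the boundary. These \emph{legs} form the \emph{ear} of $v$, and their ends on the boundary are its \emph{feet}. There are three legs if $v$ is an inner vertex, and one otherwise. The feet are not all on one side.

\begin{lemma}\label{cells}
A cell with $N\ge2$ inner faces has an ear that cuts it into cells with at most $5N/6$ inner faces each.
\end{lemma}

\begin{proof}
Suppose that every vertex $v$ has a region $\Omega_i(v)$ with more than $5N/6$ faces, and give it the colour $i$. By Sperner's lemma, some inner face $f$ has vertices $v_1,v_2,v_3$ of all three colours. The regions $\Omega_i(v_i)$ have more than $N/2$ faces in common, so they share a face $g\ne f$. The three sets $\{u: g\subseteq\Omega_i(u)\}$ are disjoint and connected. Each meets $f$, $g$ and the outer face. This gives a planar $K_{3,3}$ minor, which is impossible. So some $v$ has three small regions.

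It remains to see that the pieces are cells. The piece in $\Omega_1(v)$ has corners $v,t_2,t_3$, where $t_j$ is the first vertex of $\pi_j(v)$ on the side $s_2s_3$. Its sides have no chords. For an inner vertex $u$ of the piece, $\pi_2(u)$ and $\pi_3(u)$ lead to $t_2$ and $t_3$. The path $\pi_1(u)$ first meets the boundary of the piece at a vertex $p$ of, say, $\pi_2(v)$. Continue backwards along $\pi_2(v)$ to $v$. If this continuation met $\Omega_1(u)$ at a vertex $q$, then $p\in\pi_2(q)\subseteq\Omega_1(u)$, which is false. So the three paths are disjoint.
\end{proof}

\subsection{Choosing the weights}
Consider three disjoint paths, each of which ends at its first boundary vertex. We call them \emph{likely} if their ends are not collinear and the random forest contains all three with probability at least $1/P$.

\begin{lemma}\label{weights}
There are weights in $[1/P,P]$ such that, for every inner face, a likely triple of paths starts at vertices of that face.
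\end{lemma}

\begin{proof}
Apply Lemma~\ref{cells} recursively until all cells are faces. There are $O(\log n)$ levels, and every inner edge lies on exactly one leg.

Give each leg of level $i$ total resistance $4^i$, resistance being the inverse of weight. Distribute it as follows. The feet of level less than $j$ divide the leg into gaps. Each gap borders at most two cells of level $j$, so it receives at most six new feet. Space these evenly in the gap. After the last level, space the remaining vertices evenly. Then all weights lie in $[1/P,P]$, and the gaps left by the feet of level at most $j$ have resistance at least $4^i8^{-(j-i)}$.

We use an auxiliary drawing. Level by level, put the centre of each three-legged ear at the centroid of its feet, and draw the legs straight, with lengths proportional to resistance. By induction, every cell is a convex polygon with an angle less than $\pi$ at each of its three corners. Indeed, the feet of its ear are not on one side, so the ear runs through the interior and cuts the cell into polygons of the same kind.

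Fix a face, and let $D=C_1\supset\dots\supset C_{m+1}$ be the cells leading to it. Start three paths at the corners of $C_{m+1}$. Suppose that they have reached three vertices of the boundary of $C_{i+1}$ that are not collinear in the auxiliary drawing. Apply~\eqref{area} to the ear of $C_i$ alone, with the boundary of $C_i$ fixed. It shows that the paths can be continued disjointly within this ear to three non-collinear vertices of the boundary of $C_i$. Let $F_i$ be the set of edges used.

A path that uses the ear of level $i$ enters it at the centre or at a foot of level at most $j$. Here $j$ is the level of the previous ear used by this path, or $m$ if there is none. Let $d_i$ be the largest of these values $j-i$, or $0$ if $F_i$ is empty. Summing along each path gives $\sum d_i\le3m$.

We bound the probability that the forest contains $F_i$, given that it contains $F_1,\dots,F_{i-1}$. By (F1), we may treat all vertices that are not inside $C_i$ as boundary.

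First keep only the ear. The entry points cut its legs into segments of resistance at least $4^i8^{-d_i}$, and $F_i$ is a union of segments. A forest omits one edge of a one-legged ear and two edges of a three-legged ear. An omitted edge can be moved within its segment. So the probability is at least $8^{-2d_i}/3$.

Now restore the rest of $C_i$ and eliminate the vertices that are not on the ear. This adds a positive semidefinite form $A$ to the Laplacian $L$ of the ear. The number $\operatorname{tr}L^{-1}A$ is the expected least energy needed to extend a Gaussian vector of covariance $L^{-1}$ from the ear to $C_i$. Its coordinates have variance at most $4^i$. Extend it by the averaging rule of the auxiliary drawing, which preserves this bound. There are at most $3^{j-i+1}$ legs of level $j$ in $C_i$, and each has expected energy at most $4\cdot4^{i-j}$. Hence the trace is at most $36$.

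By (F2), the forest contains all the $F_i$ with probability at least $(3e^{36})^{-m}8^{-6m}$, which is at least $1/P$.
\end{proof}

\begin{lemma}\label{angles}
Suppose that the weights lie in $[1/P,P]$, and that every vertex is within bounded distance of the three starting points of a likely triple. Then every angle spans a triangle of area at least $1/P$.
\end{lemma}

\begin{proof}
Let $Z$ be a bounded set of vertices. If two vertices at bounded distance are connected in $G-Z$, then they are connected there by a path of bounded length. To see this, choose a bounded ball containing both, such that no face meeting both the ball and its complement meets $Z$. Any excursion from the ball can be replaced by a walk along those faces.

Given an angle, let $\Gamma$ be the union of a nearby likely triple and a large bounded ball. If $|Z|\le2$, then $Z$ misses a vertex of the angle and a path of the triple. So $Z$ does not separate the angle from the boundary in $\Gamma$. By Menger's theorem, $\Gamma$ contains three disjoint paths from the angle to the boundary, which we stop at their first boundary vertices.

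Suppose that their ends lie on one side. Apply the same argument with $Z$ the vertex set of the corresponding wall, which does not separate $G$. We get a path in $\Gamma$ from the angle whose first boundary vertex is off that side. The sets of ends of disjoint paths form a matroid~\cite{perfect}, so this vertex can replace one of the three ends. Hence we may take the ends to be non-collinear.

These paths consist of edges of the likely triple and boundedly many further edges. Each further edge lies in the forest with conditional probability at least $1/P$, since that probability is its weight times an effective resistance. Now apply~\eqref{area}.
\end{proof}

\subsection{Making edges vertical}
In Section~\ref{slocal} we define a constant $\rho$ in terms of $\Delta$ and $\psi$ alone.

\begin{proposition}\label{real}
There are a Tutte drawing of $D$ with weights in $[1/P,P]$ and a set of vertical edges with the following properties.
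\begin{enumerate}
\item Every angle spans a triangle of area at least $1/P$.
\item We have $x_u=x_v$ on vertical edges, and $|x_u-x_v|\ge1/P$ on all others.
\item The vertical edges have distance at least $100\rho$ from each other and from the boundary. Every element is within bounded distance of one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal set $W$ of vertices at distance at least $200\rho$ from each other and from the boundary. Delete $W$. If a neighbour $u$ of $W$ has only two neighbours $p,q$ left, delete $u$ too, and add the edge $pq$ unless it is present. Since $\psi(3)=1$, two such vertices $u$ are never adjacent and never have the same pair $p,q$.

The resulting graph $G_0$ is $3$-connected. Indeed, a $2$-cut would extend by one vertex of $W$ to a $3$-cut of $G$. That cut can only cut off a single vertex $u$ as above, and $u$ has been deleted.

Draw $G_0$ by Lemmas~\ref{weights} and~\ref{angles}. The vertices and edge midpoints of any inner face have mutual distances at least $1/P$. After a rotation, the same holds for their $x$-coordinates.

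Restore each $u$. If $pq$ was a new edge, replace it by $pu$ and $uq$ with twice its weight. Otherwise give $pu$ and $uq$ weight $\sqrt\eps$. For $v\in W$ choose neighbours $v_1,v_2,v_3$ with increasing $x$-coordinates. Give $vv_1$ and $vv_3$ the weights $\eps(1+Ts_v)$ and $\eps(1+T(1-s_v))$, where $s_v\in[0,1]$. Give the other edges at $v$ weight $\eps$.

Choose $T$, and then $1/\eps$, to be large powers of $n$. Then the vertices outside $W$ hardly move. The difference $x_v-x_{v_2}$ is negative for $s_v=1$ and positive for $s_v=0$, whatever the other parameters are. By the Poincar\'e--Miranda theorem, all these differences vanish for some choice of parameters. The edges $vv_2$ are our vertical edges, and (2) and (3) hold. By (F2), the likely triples of $G_0$ remain likely, so Lemma~\ref{angles} gives (1).
\end{proof}

Let $\theta^0$ and $\ell^0\in K(\theta^0)$ describe this drawing and its lifting, normalized so that $z=0$ at the three corners. We will work with admissible $\theta$ within a sufficiently small distance $1/P$ of $\theta^0$. The weights defined by such a $\theta$ are close to the original ones. On vertical edges we keep the original weights and allow an arbitrary additional current.

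The Laplacian has an inverse of norm at most $P$. Hence we can solve~\eqref{edge} with arbitrary right-hand sides on the non-vertical edges. It follows that $M$ has a right inverse of norm at most $P$, that is,
\begin{equation}\label{inverse}
\|\lambda\|\le P\,\|M^T\lambda\|\quad\text{for all stresses }\lambda .
\end{equation}

\section{Local freedom of the lifting}\label{slocal}

In this section $\theta$ is generic among admissible vectors.

\subsection{A counting condition for independence}
The equations~\eqref{inc} make sense for any bipartite graph. To \emph{pin} an element is to set its function $\ell$ to zero. The other elements are \emph{free}.

\begin{lemma}\label{pins}
In a simple bipartite plane graph, let the pins induce a connected subgraph. Suppose that, for every set $T$ of free elements, at most $2|T|$ edges lie within $T$ or join $T$ to a pin. Then, for generic $\theta$, the equations of the edges with a free end are independent.
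\end{lemma}

\begin{proof}
We only use that the pins lie in a connected union of arcs $\Gamma$ that meets the free elements and their edges only in pins. We use induction on the set $A$ of free elements, which we may assume to be connected. Call $T\neq\emptyset$ \emph{tight} if equality holds. By adding edges to new pins, we may assume that some set is tight.

If a proper subset $T$ is tight, its equations form an invertible block by induction. Every component of $T$ has an edge to a pin. So we can pin $T$, add it and these edges to $\Gamma$, and apply induction to $A\setminus T$.

Now let $A$ be the only tight set. The case $|A|=1$ is clear. Otherwise every element has at most one pin. Let $k$ be the length of the face of $A$ that contains $\Gamma$. By Euler's formula, $A$ spans at most $2|A|-2-k/2$ edges, so more than $k/2$ edges go to pins. Hence this face has two consecutive corners $v,g$ at which edges go to pins $f,u$, respectively.

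Suppose that $u,v$ had a second common free neighbour, and that $f,g$ had one too. Close the path $fvgu$ by an arc in $\Gamma$. The two additional paths lie on the same side of this curve and have interlaced ends, which is impossible. By symmetry, assume that $g$ is the only common free neighbour of $u$ and $v$.

Specialize $\theta_v=\theta_u$. The equations give $\ell_v(\theta_f)=0$ and $\ell_v(\theta_g)=\ell_g(\theta_u)=0$, so $\ell_v=0$. What remains is the square system obtained by deleting $vf$ and $vg$ and merging $v$ into $u$ along the path $vgu$. Its graph is simple and plane. The count for a set $T$ is the old count for $T\cup\{v\}$, minus one, and minus one more if $g\in T$. Since only $A$ was tight, this is at most $2|T|$. By induction the system is non-singular.
\end{proof}

\subsection{A vertical edge behaves like a hole}\label{hexagon}
Let $uv$ be a vertical edge with faces $f,g$, where $vf$ is the omitted incidence. Merge the faces at $v$ other than $f,g$ into one element $h$. Merge the vertices of $f$ other than $u,v$ into one element $w$. Give merged elements the same value of $\theta$.

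Two faces of $G$ meet in at most an edge. So each step identifies two opposite elements of a quadrilateral of $Q$ and creates no parallel edges except those of the quadrilateral. A stress passes to the merged graph by adding its values on identified edges.

This map is injective on stresses that are balanced at the elements involved. Indeed, a stress in the kernel of one step is supported on the quadrilateral. The two other elements of the quadrilateral have different values of $\theta$, so balance forces the stress to vanish.

Now $v$ and $f$ have degree two. A balanced stress vanishes on their edges, and we delete them. This leaves one hexagonal face, and no coincidence among the remaining values of $\theta$. We call the whole operation \emph{opening} the vertical edge.

\begin{lemma}\label{fourcycles}
After opening vertical edges, every $4$-cycle has a side that contains no hexagon and only boundedly many elements.
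\end{lemma}

\begin{proof}
The $4$-cycles of $Q$ are faces, so consider a cycle through $h$ or $w$. Undo the merging by passing through $v$ or $f$ where necessary. If the cycle uses the edge $hw$, pass through the incidence $vf$ instead. This gives a closed curve that meets $G$ in at most three vertices. One of its sides contains at most one vertex.

Suppose that the hexagon is on this side. The cycle avoids $u$, because $u$ is not adjacent to $h$ and has only one common neighbour with $w$. So $u$ is the vertex on this side, and its three neighbours are on the curve. In particular $v$ is on the curve, and the cycle uses $h$.

Since $u$ has degree three, so does $v$, and $h$ is a single face. Thus the cycle uses $w$ too. Its other vertex is a neighbour of $u$ that lies on both $g$ and $h$. Hence $g$ is a triangle, and then so is $f$. Nothing has been merged, and the cycle is a face of $Q$. This is a contradiction.
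\end{proof}

\subsection{Extending a local solution}
The \emph{zone} of a vertical edge consists of the vertices at most $2\Delta$ edges away from it. For an element $\sigma$ we define a set of vertices $U(\sigma)$, its \emph{patch}. Take a ball around $\sigma$ of a large bounded radius $\rho'$, chosen after $\rho$. Add the zones that it meets. Then add all components of the complement except the largest.

By wideness, the patch has bounded size. Both the patch and its complement are connected, and every zone lies in one of them. Call $\sigma$ \emph{clear} if it has distance more than $2\rho$ from all vertical edges, and its patch is disjoint from and not adjacent to the boundary.

A \emph{patch solution} is a solution of~\eqref{inc} on the vertices of the patch and the faces that meet it, with $a_f=0$ on every face that also meets the complement. Thus no current leaves the patch. A solution of the form $\ell_v(t)=F(\theta_v,t)$, $\ell_f(t)=F(t,\theta_f)$, with $F$ affine in each argument, is called \emph{trivial}.

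\begin{lemma}\label{extend}
Let $\sigma$ be clear. Every solution on the ball of radius $\rho$ around $\sigma$ agrees, on $\sigma$ and its neighbours, with the sum of a patch solution and a trivial solution.
\end{lemma}

\begin{proof}
Contract the complement of the patch to one vertex, the \emph{cap}, and give it the value $\theta=\infty$. Its equations say that $a_f$ is an affine function of $b_f$ on the faces at the cap. So the solutions of the capped system are the sums in the statement.

Let $A$ consist of $\sigma$ and its neighbours. By linear duality, it suffices to show that every stress of the capped system that is balanced outside $A$ is supported in the ball. The system is invariant, up to a change of unknowns and scaling of rows, under projective transformations of the $x$-line. So we may give the cap a generic value instead of $\infty$.

Open all vertical edges of the patch, and call the resulting bipartite graph $H$. Its faces are quadrilaterals and hexagons. Among the sets $S\supseteq A$ that minimize $2|S|-e(S)$, where $e(S)$ counts induced edges, choose a largest one. It is connected, since an additional component would contribute a positive amount. By Euler's formula,
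\[
4+\sum_{F}\bigl(|F|/2-2\bigr)=2|S|-e(S)\le2|A|,
\]
where $F$ runs over the faces of $S$. So the faces of $S$ of length more than four have total length at most $12\Delta$.

We claim that $|S|$ is bounded independently of $\rho$ and $\rho'$. A face of $S$ of length four that contains no hexagon is a face of $H$, by the maximality of $S$. If a face of length four contains a hexagon and its boundary avoids the cap, then Lemma~\ref{fourcycles} already proves the claim. So we may assume that, away from the cap, all but at most $12\Delta$ elements of $S$ are surrounded by quadrilaterals of $H$ that belong to $S$. Call the others exceptional.

A ball that is centred in $S$, stays away from the cap and has no exceptional element is contained in $S$ and meets no hexagon. By Proposition~\ref{real}(3), its radius is bounded independently of $\rho'$. Since $S$ is connected, it therefore stays far from the cap once $\rho'$ is large.

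Each zone met by $S$ is close to an exceptional element, so there are at most $12\Delta$ such zones. Hence the vertices of $S$ outside the zones have a neighbourhood in $G$ whose size is bounded in terms of $\Delta$. They do not include the large component left by deleting this neighbourhood. Wideness now proves the claim.

We choose $\rho$ so large that $S$ lies in the ball and avoids all zones. By the minimizing property of $S$, Lemma~\ref{pins} applies to $H$ with $S$ pinned. By Section~\ref{hexagon}, the equations not contained in $S$ are then independent in the capped system with $S$ pinned, for the special $\theta$ used in opening. So they are independent for generic $\theta$. Thus every stress balanced outside $A$ is supported in $S$.
\end{proof}

\subsection{Probes}
\begin{definition}
A \emph{probe} is a pair $(\sigma,Y)$, where $\sigma$ is clear and $Y$ is a set of at least three of its neighbours, with the following property. For generic $\theta$, the slopes $(\ell'_\tau)_{\tau\in Y}$ of the solutions on the ball of radius $\rho$ around $\sigma$ take all values in $\R^Y$.
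\end{definition}

\begin{lemma}\label{findprobe}
Let $E$ be a set of incidences. Suppose that one of them is far from the boundary and has distance more than $5\rho$ from all vertical edges. Suppose also that no element within distance $2\rho$ of it has degree one or two in $E$. Then one of these elements forms a probe with its set of neighbours in $E$.
\end{lemma}

\begin{proof}
An element of degree three forms a probe. Indeed, the trivial solutions give the slope vectors $1$ and $\theta$. A convex lifting gives a third, because no three vertices of a face, in the drawing or in the reciprocal, are collinear.

So assume that all non-zero degrees are at least four. Let $\sigma$ be the face of the given incidence and $Y$ its set of neighbours in $E$. We claim that $G$ has $|Y|$ disjoint paths from $Y$ to the complement of $U(\sigma)$.

Otherwise, apply Menger's theorem after joining a point of $\sigma$ to $Y$. We get a closed curve through fewer than $|Y|$ vertices that separates $Y$ from most of $G$. Cut it into pieces if it passes through $\sigma$ more than once. One piece is a cycle of $Q$, of length $2j$ say, whose small closed side contains $\sigma$ and more than $j$ vertices of $Y$. By wideness, this side is within distance $\rho$ of $\sigma$ if $\rho$ is large. This is our last requirement on $\rho$.

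Let $p$ vertices of $Y$ lie on the cycle and $q\ge1$ strictly inside. Let $I$ consist of the elements strictly inside, other than $\sigma$, that meet $E$. Let $e$ edges of $E$ lie within $I$, and let $e'$ leave it. Euler's formula, for the graph on $I$, $\sigma$ and the cycle, gives
\[
e+e'\le 2|I|+j-p,
\]
whether $\sigma$ is on the cycle or inside. For the graph on $I\cup\{\sigma\}$ it gives $e+q\le2|I|-1$. Adding these and using $2e+e'\ge4|I|$, we get $j>p+q$. This contradiction proves the claim.

Now take generic positive weights on $D$ that are much larger on these paths than elsewhere. Functions that are harmonic on $U(\sigma)$ take arbitrary values on $Y$. Each gives a solution on the ball, for the vector $\theta$ of this Tutte drawing. The equations are independent at this $\theta$, as in~\eqref{inverse}, so surjectivity persists for nearby $\theta$. The ball contains no vertical edge, so admissibility places no restriction on it.
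\end{proof}

\section{Stresses with few loads}\label{sglobal}

\subsection{Using many probes at once}
Call probes \emph{separated} if no face meets two of their patches.

\begin{proposition}\label{many}
There are a bound $P_0=n^{O(1)}$ and a cube $\mathcal B$ of admissible vectors near $\theta^0$, of side $1/P_0$, with the following property. Let $(\sigma_i,Y_i)$, $i=1,\dots,m$, be separated probes. Let $\mu_i\in\R^{Y_i}$ be unit vectors such that $|\sum_\tau\mu_{i\tau}|$ and $|\sum_\tau\mu_{i\tau}\theta_\tau|$ are at most $1/P_0$ for some $\theta\in\mathcal B$. Then there is a set $I$ of at least $m/2$ indices such that, for every $\theta\in\mathcal B$, the map
\[
K(\theta)\to\R^I,\qquad \ell\mapsto\Bigl(\sum_{\tau\in Y_i}\mu_{i\tau}\ell'_\tau\Bigr)_{i\in I}
\]
has a right inverse of norm at most $P_0$. Moreover, the values of $\theta$ on the neighbours of a clear element differ by at least $1/P_0$.
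\end{proposition}

\begin{proof}
First perturb $\theta^0$ so that the differences just mentioned, and all minors of the local systems in Section~\ref{slocal} that are not identically zero, have size at least $1/P$. This is possible because they are $O(n)$ non-zero integer polynomials of bounded degree in boundedly many variables. By Lemma~\ref{extend} and Cramer's rule, every probe then has patch solutions of norm at most $P$ whose slopes on $Y$ are the coordinate unit vectors, modulo $1$ and $\theta$.

Next, for every clear $\sigma$, add a number $t_\sigma$ to all $x$-coordinates in $U(\sigma)$. This preserves admissibility. Choose the $t_\sigma$ independently and uniformly in an interval $[-1/P,1/P]$, small enough to preserve the bounds above.

Fix $m$ separated probes, and condition on all the other $t_\sigma$. Extend $M$ to a matrix $N$ by adding unknowns $\alpha_i,\gamma_i$ and the rows
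\[
\ell'_\tau-\alpha_i-\gamma_i\theta_\tau\qquad(\tau\in Y_i).
\]

\emph{Step 1: a distant parameter value.} Set $t_{\sigma_1}=\dots=t_{\sigma_m}=t$, a large power of $n$. We show that $N$ then has a right inverse of norm at most $P$.

Only the weights of edges leaving the $m$ patches depend on $t$. For such an edge $e=uv$ with $u\in U(\sigma_i)$, let $d_e=x_u-x_v$ and $J_e=\omega_ed_e$ at $t=0$. The $J_e$ sum to zero around each patch, and the new weight is $J_e/(d_e+t)$. Write $y=\tilde y+\beta_it$ on $U(\sigma_i)$, where $\tilde y$ vanishes at one chosen vertex of the patch. Write $y=\tilde y$ elsewhere, with zero boundary values. The current on $e$ is
\[
J_e\Bigl(\beta_i+\frac{\tilde y_u-\tilde y_v-\beta_id_e}{d_e+t}\Bigr).
\]
Replace the conservation law at the chosen vertex by $t$ times the sum of the laws over the patch. Up to errors $P/t$ in the coefficients, we obtain the following square system:
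\begin{enumerate}
\item[(a)] conservation holds at the other inner vertices, with current $\beta_iJ_e$ on $e$;
\item[(b)] $\sum_eJ_e(\tilde y_u-\tilde y_v)=\beta_i\sum_e\omega_ed_e^2$ around each patch.
\end{enumerate}
Multiply (a) by $\tilde y$, sum, and substitute (b). The result is the quadratic form
\[
\sum_{uv\text{ not leaving a patch}}\omega_{uv}(\tilde y_u-\tilde y_v)^2+\sum_i\beta_i^2\sum_e\omega_ed_e^2 .
\]
Each patch is connected. So is the complement of their union, since one can walk around a patch along the faces that meet it. Hence the form is at least $\|(\tilde y,\beta)\|^2/P$.

Thus the limit system has an inverse of norm at most $P$, with a bound independent of $t$. The true system has one too when $t$ is large. In particular, $M$ has a right inverse of polynomial norm at this parameter value.

A patch solution, shifted by a constant and extended by zero, solves the limit system with $\beta=0$ and with its own additional currents on vertical edges. To check (b), let $j$ be its current. Summing by parts over the edges of the patch gives
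\[
-\sum_eJ_ey_u=\sum\omega_{uv}(x_u-x_v)(y_u-y_v)=\sum j_{uv}(x_u-x_v)=0,
\]
since $x_u=x_v$ on vertical edges and $j$ is conserved.

So the true system has a solution within $P/t$ of each patch solution, in the coordinates $(\tilde y,\beta)$. Modulo $1$ and $\theta$, its slopes are within $P/t$ of the prescribed unit vector on one $Y_i$, and of zero on the others. For large $t$, this gives the right inverse of $N$.

\emph{Step 2: returning to random parameters.} Let $M_0$ consist of the rows of $M$ at vertices outside the $m$ patches. It does not depend on the $t_{\sigma_i}$, and it contains all but $O(m)$ rows of $M$ and of $N$. Put $g=\det(NN^T)$. Step 1 gives
\[
g(t,\dots,t)\ge P^{-m}\det(M_0M_0^T).
\]
In the random range we have $\det(MM^T)\le P^m\det(M_0M_0^T)$.

The polynomial $g$ has degree at most $d$ in each variable, where $d$ is bounded. For a polynomial $p$ of degree at most $d$ in one variable, factoring and H\"older's inequality give
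\[
\mathbb E\,|p(t_\sigma)|^{-1/(2d)}\le P\,|p(t)|^{-1/(2d)} .
\]
Apply this to the $m$ variables in turn. There are at most $O(n)^m$ families of $m$ probes. By Markov's inequality and a union bound, some choice of all the $t_\sigma$ satisfies
\[
\det(NN^T)\ge P^{-m}\det(MM^T)
\]
for every $m$ and every family. This choice is the centre of $\mathcal B$.

\emph{Step 3: singular values.} Restrict the added rows of $N$ to $K\times\R^{2m}$. The quotient of the two determinants is the product of the squared singular values of this map. There are at most $\Delta m$ of them, each at most $P$. So, for a larger $P$, fewer than $m/2$ are below $1/P$.

Suppose that the $\mu_i$ are exactly orthogonal to $1$ and $\theta$. By interlacing, the $m$ functionals in the statement have at least $m/2$ singular values above $1/P$. Restrict them to the span of $\lceil m/2\rceil$ leading singular vectors, and choose $\lceil m/2\rceil$ of the functionals with largest determinant. The others are combinations of these with coefficients of size at most one. So the chosen ones have a right inverse of norm at most $P$.

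This survives small perturbations of the $\mu_i$. By~\eqref{inverse}, it also survives small perturbations of $\theta$. Choose $P_0$ accordingly.
\end{proof}

\subsection{A large stress meets many probes}
Fix a power $\Lambda$ of $n$ that is much larger than $nP_0$ times the entries of the vectors in $\mathcal B$.

\begin{lemma}\label{meets}
There is a bound $P_1=n^{O(1)}$ with the following property. Let $\theta\in\mathcal B$ and $\eta\ge0$. Let $\lambda$ be a stress whose loads are at most $\eta$ outside a set of $k$ elements, and which has $b$ entries of size more than $P_1\eta$. Then there are $\Omega(b)-O(k+1)$ separated probes $(\sigma,Y)$ such that:
\begin{enumerate}
\item the vector $\lambda_Y=(\lambda_{\sigma\tau})_{\tau\in Y}$ is non-zero, and $\|\lambda_Y\|\ge\Lambda\eta$;
\item the other entries of $\lambda$ at $\sigma$ have size at most $\|\lambda_Y\|/\Lambda$, and they vanish if $\eta=0$;
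\item $\lambda_Y/\|\lambda_Y\|$ satisfies the hypothesis of Proposition~\ref{many}.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the $O(k+1)$ large entries within a suitable bounded distance of the $k$ elements or of the boundary. Since degrees are bounded, it suffices to find a probe within bounded distance of each remaining large entry.

Suppose that this entry is within $5\rho$ of a vertical edge. Apply~\eqref{inverse} to the restriction of $\lambda$ to the ball of radius $6\rho$ around that edge. The loads inside the ball are too small to account for the entry. So there is an entry at the rim that is smaller by a factor of at most $P$, and we use that one instead.

There are boundedly many entries within distance $3\rho$. If $P_1$ is large, we can find a threshold $s\ge\Lambda\eta$, not exceeding the size of our entry, such that none of them has size between $s/\Lambda$ and $s$. Let $E$ be the set of entries of size at least $s$. For $\eta=0$, let $E$ be the support of $\lambda$.

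No element within distance $2\rho$ has degree one or two in $E$. Its neighbours have well separated values of $\theta$, so its load would exceed $\eta$. Lemma~\ref{findprobe} gives a probe, and (1)--(3) follow from the choice of $s$.
\end{proof}

\begin{corollary}\label{exact}
There is a bounded $\kappa$ with the following property. Let $\lambda(\theta)$ be a differentiable family of stresses, defined for admissible $\theta$ near a point of $\mathcal B$ and balanced outside a fixed set $S$. Then at that point $\lambda$ has at most $\kappa|S|$ non-zero entries.
\end{corollary}

\begin{proof}
For $S=\emptyset$ use~\eqref{inverse}. In general, let $\ell\in K$ vanish on $S$. Then $\lambda(\theta)^TM(\theta)\ell=0$ for all nearby $\theta$. Differentiate and use~\eqref{deriv}. This gives $\sum_\tau\lambda_{\sigma\tau}\ell'_\tau=0$ for every clear $\sigma$. So at most $2|S|$ of these functionals are independent on $K$. Now apply Lemma~\ref{meets} with $\eta=0$, and Proposition~\ref{many}.
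\end{proof}

\section{Integer liftings}\label{sint}

We now choose an integer vector $\Theta\in R\mathcal B$, where $R$ is a large power of $n$. The space $K(\Theta)$ is obtained from $K(\Theta/R)$ by multiplying all constant terms by $R$. We may assume that the entries of $\Theta$ are much smaller than $R^2$.

\subsection{Keeping the primes apart}
Let $r$ be a constant, to be fixed in Proposition~\ref{short} independently of $R$. The independent coordinates of $\Theta$ will be called \emph{variables}. Take the non-zero polynomials that are minors of $M(\Theta)$ with all their rows in a ball of radius $r+1$. Let $\mathcal F$ consist of these and of their non-zero coefficients with respect to any set of variables. The members of $\mathcal F$ have bounded degree and coefficients, and each variable occurs in boundedly many of them.

Colour the variables with boundedly many colours so that no member of $\mathcal F$ contains a colour twice. Give each colour a bounded integer value so that no member vanishes. Let $q$ be a bounded common multiple of all the values that the members then take, and of all primes below a large constant. We require each variable to be congruent to the value of its colour modulo $q^2$. Then every $g\in\mathcal F$ has $g(\Theta)\ne0$, and the part of $g(\Theta)$ composed of primes dividing $q$ is a divisor of $q$.

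Consider assignments of such values, in the range $R\mathcal B$, to some of the variables. Call one \emph{good} if, for every prime $p\nmid q$, the fully assigned members of $\mathcal F$ whose values are divisible by $p$ have a common variable $\xi_p$. Restrictions of good assignments are good.

\begin{lemma}\label{sieve}
If $R$ is a sufficiently large power of $n$, every good assignment extends to any further variable in at least $R^{1/2}$ good ways.
\end{lemma}

\begin{proof}
Let $\xi$ be the new variable. For a prime that divides no earlier value we can take $\xi_p=\xi$. There are $O(n\log R)$ other primes $p\nmid q$. For each, we must keep the newly assigned members that do not contain $\xi_p$ non-zero modulo $p$. Their leading coefficients in $\xi$ belong to $\mathcal F$ and do not contain $\xi_p$, so they are non-zero modulo $p$. Thus boundedly many residues are forbidden for each $p$.

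The candidates form an arithmetic progression of length $L\ge R/(2q^2P_0)$. By Brun's sieve~\cite[Chapter~2]{hr}, at least $L/(\log n)^{O(1)}$ of them avoid the forbidden residues for all $p\le n^2$, provided that $L$ is a large enough power of $n$. The larger primes remove only $O(n\log R)(L/n^2+1)$ more.
\end{proof}

\subsection{Stresses with nearly integral loads}
A \emph{near-relation} is a triple $(\lambda,\varphi,\eta)$, where $\varphi$ is an integer vector, $0\le\eta\le1$, and
\[
\|\lambda\|_\infty\le\tfrac12,\qquad\|M(\Theta)^T\lambda-\varphi\|_\infty\le\eta .
\]
Its \emph{size} is the number of elements at which $\varphi$ is not zero.

\begin{lemma}\label{encode}
There is a good $\Theta$ such that, in every near-relation of size $k$, only $O(k+1)$ entries of $\lambda$ exceed $R^2\eta$ in absolute value. The implied constant does not depend on $r$ or $R$.
\end{lemma}

\begin{proof}
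Choose $\Theta$ uniformly among the good vectors. Suppose that a near-relation of size $k$ violates the claim, for a large implied constant. Apply Lemma~\ref{meets} at $\Theta/R$ with $R\eta$ in place of $\eta$, and then Proposition~\ref{many}. We obtain $m=40(k+1)$ probes whose functionals have a right inverse of norm at most $P_0$ throughout $\mathcal B$. Let $X=\{\sigma_1,\dots,\sigma_m\}$ be the set of their centres.

We claim that $\varphi$, $X$ and the values of $\Theta$ outside $X$ determine $\Theta$. Let $(\Theta,\lambda,\eta)$ and $(\bar\Theta,\bar\lambda,\bar\eta)$ give the same data, with $\bar\eta\ge\eta$. For $\ell\in K(\Theta)$ we have
\begin{equation}\label{compare}
\bigl|\bar\lambda^T\bigl(M(\bar\Theta)-M(\Theta)\bigr)\ell\bigr|
=\bigl|\bigl(M(\bar\Theta)^T\bar\lambda-M(\Theta)^T\lambda\bigr)\cdot\ell\bigr|
\le2\bar\eta\,\|\ell\|_1 .
\end{equation}
Use the probes of $\bar\lambda$. Let $\zeta$ be the largest of the numbers $|\bar\Theta_{\sigma_i}-\Theta_{\sigma_i}|\,\|\bar\lambda_{Y_i}\|$. Choose $\ell$ so that the functional of a maximizing probe equals $1$ and the others equal $0$. Its slopes are at most $P_0$ and its constant terms at most $RP_0$.

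By~\eqref{deriv} and Lemma~\ref{meets}(2), the left side of~\eqref{compare} is at least $\zeta/2$. The right side is $O(nP_0R\bar\eta)$. If $\bar\Theta\ne\Theta$, then $\zeta$ is positive and at least $\Lambda R\bar\eta$. This contradicts the choice of $\Lambda$ and proves the claim.

By Lemma~\ref{sieve}, the values outside $X$ have at least $R^{m/2}$ good completions. So a given pair $(\varphi,X)$ arises with probability at most $R^{-m/2}$. For given $k$ there are at most $R^{5k}$ vectors $\varphi$ and $R^{m/4}$ sets $X$. The total probability is at most $\sum_{k\ge0}R^{5k-10(k+1)}<1$.
\end{proof}

Fix this $\Theta$, and write $M=M(\Theta)$ and $K=K(\Theta)$.

\begin{proposition}\label{short}
The space $K$ is spanned by integer vectors of length $n^{O(1)}$.
\end{proposition}

\begin{proof}
The dual of the lattice of integer points of $K$ consists of the orthogonal projections of integer vectors onto $K$. By the transference theorem~\cite{ban}, the last successive minimum of a lattice, times the first minimum of its dual, is at most the dimension. So it suffices to show that non-zero projections have length at least $n^{-O(1)}$.

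A non-zero projection of length $\eta\le1$ gives, after reducing $\lambda$ modulo $1$, a near-relation $(\lambda,\varphi,\eta)$ in which $\varphi$ does not vanish on $K$. We prove the following claim.

\smallskip
\emph{If $\eta$ is below a suitable power of $1/R$, then a near-relation $(\lambda,\varphi,\eta)$ of size $k\ge1$ gives a near-relation $(\lambda^*,\varphi^*,q\eta)$ of size at most $k/2$, with $\varphi^*=q\varphi$ on $K$.}
\smallskip

After $O(\log n)$ such steps the size is zero, which is a contradiction. The error has grown only by the factor $q^{O(\log n)}=n^{O(1)}$. So the claim implies the proposition.

\emph{Step 1: cutting the support.} Let $B$ be the set of incidences with $|\lambda|>R^2\eta$. It is a planar graph with $O(k)$ edges. Fix a small constant $\eps$. By the separator theorem~\cite{lt}, there is a set $S_0$ of at most $\eps k$ elements such that the components of $B-S_0$ have at most $r$ elements. This defines $r$.

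For $S\supseteq S_0$, consider the stresses that are supported in $B$ and balanced outside $S$. Let $T(S)$ be the union of their supports. The balance conditions split into blocks, one for each component of $B-S$. Each minor of a block is identically zero or belongs to $\mathcal F$. So the blocks have their generic ranks, and these stresses extend to differentiable families. Corollary~\ref{exact}, applied to a stress of full support, gives $|T(S)|\le\kappa|S|$.

Choose $S\supseteq S_0$ to maximize $|T(S)|-2\kappa|S|$. Then $|S|\le2|S_0|$, and adding $j$ elements to $S$ adds at most $2\kappa j$ incidences to $T(S)$. Let $S'$ consist of $S$ and the ends of the incidences in $T(S)$. Then $|S'|=O(\eps k)$.

\emph{Step 2: rounding to rationals.} For $e\in B\setminus T(S)$, the unit vector of $e$ is a combination of the columns of its block. Each of these columns has a nearly integral product with $\lambda$. By Cramer's rule, $\lambda_e$ is within $R^{O(1)}\eta$ of a rational number $\hat\lambda_e$ whose denominator divides a minor of the block. For small $\eta$, there is only one rational with denominator $R^{O(1)}$ this close to $\lambda_e$. Put $\hat\lambda_e=0$ on all other incidences.

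Outside $S'$, the loads of $\hat\lambda$ are within $R^{O(1)}\eta$ of integers and have denominators $R^{O(1)}$. So they are integers. Split $q\hat\lambda$, modulo $1$, into parts $\lambda^{(p)}$ whose denominators are powers of a prime $p$. Only primes $p\nmid q$ occur, and each part has integral loads outside $S'$.

\emph{Step 3: each prime is local.} Fix $p$. Add to $S$ the one or two elements that carry the variable $\xi_p$, and their neighbours. No minor of the new blocks contains $\xi_p$, so no non-zero one is divisible by $p$. Repeating Step 2 with this larger set shows that $\lambda^{(p)}$ is supported on the incidences added to $T(S)$. There are at most $\kappa'=4\kappa(\Delta+1)$ of them.

Split each $\lambda^{(p)}$ according to the connected components of its support. A piece that avoids $S'$ has integral loads everywhere. Subtract all such pieces from $q\lambda$, and reduce modulo $1$ to get $\lambda^*$. This changes $q\varphi$ by an integer vector in the row space of $M$, which vanishes on $K$. Call the result $\varphi^*$.

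The entries of $\lambda^*$ are at most $R^{O(1)}\eta$, except within distance $\kappa'$ of $S'$. So $\varphi^*$ vanishes beyond distance $\kappa'+1$ from $S'$. Its size is $O(\eps k)$, with a constant that does not depend on $r$. Choosing $\eps$ small proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
In the drawing of Proposition~\ref{real}, every vertex has distance at least $1/P$ from each face and each side that does not contain it. So it lies at least $1/P$ beyond some edge line of such a face. Since the weights are at least $1/P$, the lifted vertex is at least $1/P$ above the plane of that face.

We chose $\theta=\Theta/R$ as close to $\theta^0$ as we please, on an inverse polynomial scale. Solving the Tutte equations with the weights defined by $\theta$ gives a vector of $K(\theta)$ so close to $\ell^0$ that these margins persist.

If $G$ has an apex, we adjust this solution so that the walls close up. Let $y=L_i(x)$, for $i=1,2,3$, be the sides of a triangle close to the original one. Take its corners to have the $x$-coordinates given by $\theta$ and rational $y$-coordinates of polynomial height. For $v$ on side $i$, require
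\begin{equation}\label{walls}
y_v=L_i(x_v)\pm\delta z_v ,
\end{equation}
with the plus sign on lower sides and the minus sign on upper sides. Here $1/\delta$ is a large power of $n$.

At the corner with the middle $x$-coordinate, the two conditions agree. At each of the other two corners, they amount to one condition together with $z=0$. Thus~\eqref{walls} is a small perturbation of prescribing $y$ on the boundary and $z$ at two corners. That problem has a unique Tutte solution, with an inverse of norm at most $P$. So~\eqref{walls} has a solution close to $\ell^0$. Its three planes meet in a point far above all the inner face planes, and we put the apex there.

Homogenize the boundedly many equations~\eqref{walls} with one new unknown. Their solutions in $K\times\R$ are still spanned by integer vectors of polynomial length. Indeed, if the vectors $g_i$ span a space and $\chi(g_1)\ne0$, then the vectors $\chi(g_1)g_i-\chi(g_i)g_1$ span its intersection with the hyperplane $\chi=0$.

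Now multiply our real solution by a large power of $n$. Express it in a basis chosen from the short spanning vectors, and round the coefficients to integers. The error is polynomial and does not depend on the multiplier, so all margins persist. All incidences hold exactly. In the case without an apex, close the surface by the plane through the three corners.

Each face of $G$ now has a plane that contains its vertices and has all other vertices strictly on one side. So the convex hull has graph $G$. The vertices of $D$ have integer coordinates of size $n^{O(1)}$, and so do the vertices of the reciprocal. The apex is the intersection of three planes of polynomial height, and one more scaling clears its denominator. A translation completes the proof.\qed

\section{Open Problems}\label{sopen}

\subsection{Bottlenecks}
Wideness lets us place vertical edges without spoiling the drawing, and it keeps the obstructions in Section~\ref{slocal} local. In a long chain of nested triangles, both arguments fail. Lemmas~\ref{cells}--\ref{angles} and the arithmetic of Section~\ref{sint} make no direct use of wideness.

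\begin{open}
Does Theorem~\ref{main} hold for all $3$-polytopes with bounded vertex and face degrees?
\end{open}

\subsection{Large degrees}
On a face with $d$ vertices, every prime below $d$ divides a difference of two $x$-coordinates. So, for unbounded degrees, the primes cannot be kept apart as in Lemma~\ref{sieve}. Our method also makes the reciprocal integral, which may be too much to ask in general.

\begin{open}
Does every wheel have a convex drawing and a non-zero self-stress such that the drawing and its reciprocal both lie on an integer grid of polynomial size?
\end{open}

\end{document}
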